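\documentclass{article}
\usepackage{fullpage,amsthm,amsfonts,amsmath,amssymb,times}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}

\newcommand{\ket}[1]{\lvert #1 \rangle}
\newcommand{\bra}[1]{\langle #1 \rvert}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\newcommand{\size}[1]{\lvert #1 \rvert}
\newcommand{\gen}[1]{\langle #1 \rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\gc}{\textsc{Group Commutativity}}
\newcommand{\test}[1]{$#1$-\textsc{Testing}}

\begin{document}

\title{Optimal Quantum Algorithms for Testing\\
Group Commutativity and Nilpotent Laws}
\author{Claude}
\date{Autonomous unpublished manuscript}
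\maketitle

\begin{abstract}
We determine the quantum query complexity of deciding whether a black-box
group with $k$ generators is commutative. Magniez and Nayak proved bounds of
$\Omega(k^{2/3})$ and $O(k^{2/3}\log k)$, and the latter was subsequently
lowered to $O((k\log k)^{2/3})$. We give an algorithm with $O(k^{2/3})$
queries. It stores two group elements, where the earlier algorithms store more
than $k^{2/3}$, and it also tests whether $k$ black-box unitaries commute. We
then obtain a tight bound for every set of laws that implies nilpotency. In
particular, testing for nilpotency class at most $c$ has complexity
$\Theta(k^{(c+1)/(c+2)})$. Every other set of laws that implies solvability
requires $\Omega(k)$ queries.
\end{abstract}

\section{Introduction}

Quantum walks extend the search algorithm of Grover~\cite{gro96} to problems
whose solutions consist of several input items. In the algorithms of
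Ambainis~\cite{amb07} and Szegedy~\cite{sze04}, the walk moves between samples
of the input and carries some data about the current sample. For different
paths to interfere, the data are required to depend on the sample alone, and not
on the path that led to it. This requirement has a price in queries and in memory.

The price is visible in the \emph{black-box groups} of Babai and
Szemer\'edi~\cite{bs84}, where a group is given by $k$ generators and each
multiplication is a call to an oracle. The problem \gc\ asks whether such a
group is abelian. Pak~\cite{pak12} solved it with $O(k)$ operations by
comparing random subproducts of the generators. Magniez and Nayak~\cite{mn07}
gave a quantum algorithm with $O(k^{2/3}\log k)$ queries and time
$O(k^{2/3}\log^2 k)$, and showed that $\Omega(k^{2/3})$ queries are necessary.
The best upper bound we know of is $O((k\log k)^{2/3})$, obtained with a walk
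on a Johnson graph and reported in the survey of
Santha~\cite[Section~6.3]{san08}. These walks maintain ordered products of more
than $k^{2/3}$ generators. To replace a factor in the middle of a product, one
keeps a tree of partial products and pays for its depth at every step.

We close the gap with an algorithm that makes $O(k^{2/3})$ queries and runs in
time $O(k^{2/3}\log k)$ (\textbf{Theorem~\ref{thm-comm}}). It has one-sided
error and uses only two registers for group elements. Since it multiplies only
by generators and their inverses, it applies to black-box unitaries as well
(\textbf{Corollary~\ref{cor-unitary}}). In that setting a product cannot be
stored, so the earlier walks are unavailable.

The idea is to let the data depend on the path. We update the product as if the
group were abelian. If it is abelian, the updates are correct and the initial
state is stationary. If it is not, then inserting two non-commuting generators
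and removing them in the same order restores the sample, but multiplies the
product by a commutator. We show that this alone moves the initial state by a
constant distance within $O(k^{2/3})$ steps. The walk has no marked vertices
and no checking step, and its analysis needs no bound on a spectral gap.

Commutativity is the simplest example of a group law, and we next consider
other laws. To each nilpotent variety of groups we attach an integer $r$, the
largest size of a minimal set of generators that violates its laws. Testing the
laws then has complexity $\Theta(k^{r/(r+1)})$
(\textbf{Theorems~\ref{thm-nil} and~\ref{thm-nil-lb}}). For nilpotency class at
most $c$ we have $r=c+1$. The closest earlier result is due to Arvind and
Mukhopadhyay~\cite{am09}, who test a multilinear identity in $m$ variables with
$O(k^{m/(m+1)})$ queries, in a ring given by $k$ \emph{additive} generators.
There the data are sums, whose updates have constant cost, and no matching
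lower bound is obtained for $m>2$. Our algorithm does use trees, but it
balances the costs in the search scheme of Magniez, Nayak, Roland and
Santha~\cite{mnrs11} so that the logarithms fall in a lower order term.

Finally, we show that a non-trivial law requires $\Omega(k)$ queries as soon as
it holds in one solvable group that is not nilpotent. The same bound applies to
testing nilpotency of unspecified class, and to testing solvability
(\textbf{Theorem~\ref{thm-linear}}). Thus, among varieties of solvable groups,
exactly the nilpotent ones can be tested with $o(k)$ quantum queries. Our
results do not settle the non-nilpotent varieties whose solvable members are all
nilpotent, such as those of large prime exponent.

\section{Preliminaries}

\subsection{Black-box groups and the query model}

We use the model of Ref.~\cite{mn07}. The elements of a finite group $G$ are
encoded by $n$-bit strings, uniquely unless we say otherwise. The input consists
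of the encodings of the identity and of generators $g_1,\ldots,g_k$. A query is
an application of
\[
O_G:\ket{g}\ket{h}\mapsto\ket{g}\ket{gh}
\]
or of its inverse. On strings that encode no element, the oracle is
unconstrained. Query complexity is measured as a function of $k$, in the worst
case over $G$ and $n$, with error probability at most $1/3$. As in
Ref.~\cite{mn07}, time is measured coarsely: an access to a stored item, or an
update of a group encoding, takes unit time. Space bounds do not count the
read-only input.

We write $[m]=\{1,\ldots,m\}$. For a tuple $u$, we denote by $u[t\to a]$ the
tuple obtained by setting its $t$-th entry to $a$.

\subsection{Quantum walks and search}

Let $\Pi_A,\Pi_B$ be orthogonal projectors, let $W=(2\Pi_A-I)(2\Pi_B-I)$, and
let $\ket\psi$ be a unit vector. The following test goes back to
Szegedy~\cite{sze04}.
\begin{quote}
\textbf{The stationarity test of length $M$}\\
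-- Choose $T\in\{0,\ldots,M-1\}$ uniformly at random.\\
-- Prepare $(\ket0\ket\psi+\ket1W^T\ket\psi)/\sqrt2$.\\
-- Apply a Hadamard gate to the first qubit, measure it, and reject if the
outcome is $1$.
\end{quote}
We analyse it with a variant of the effective spectral gap lemma of Lee, Mittal,
Reichardt, \v{S}palek and Szegedy~\cite{lmrss11}.

\begin{lemma}\label{lem-test}
If $W\ket\psi=\ket\psi$, the test never rejects. Suppose instead that some
vector $\ket\omega$ satisfies
\[
\Pi_B\ket\omega=0,\qquad \norm{\Pi_A\ket\omega}\le1,\qquad
\size{\bra\psi\Pi_A\ket\omega}\ge\beta>0 .
\]
If $M\ge2\norm\omega/\beta$, the test rejects with probability at least
$\beta^2/16$.
\end{lemma}
\begin{proof}
The rejection probability is $\frac14\E_T\norm{(I-W^T)\ket\psi}^2$, which gives
the first claim. Put $\ket\phi=\Pi_A\ket\omega$ and $\bar W=\E_T[W^T]$. Since
$\Pi_B\ket\omega=0$, we have $\ket\phi=\frac12(I-W)\ket\omega$. The sum over $T$
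therefore telescopes:
\[
\size{\bra\phi\bar W\ket\psi}
=\frac1{2M}\size{\bra\omega(W^{M-1}-W^{-1})\ket\psi}
\le\frac{\norm\omega}M\le\frac\beta2 .
\]
Hence $\norm{(I-\bar W)\ket\psi}\ge\size{\bra\phi(I-\bar W)\ket\psi}\ge\beta/2$,
and the second claim follows by convexity.
\end{proof}

We also use two standard facts~\cite{gro96,bbht98,bhmt02}.
\begin{enumerate}
\item (Search.) There is a unitary circuit that makes $O(\sqrt m\log(1/\delta))$
queries to a string $z\in\{0,1\}^m$ and sets a flag qubit with probability $0$
if $z=0$, and with probability at least $1-\delta$ otherwise.
\item (Amplitude amplification.) Suppose that a flag qubit of a state
$\ket\Psi$ is set with probability either $0$ or at least $\eps$. The two cases
can be told apart with error $1/4$ using $O(1)$ copies of $\ket\Psi$ and
$O(1/\sqrt\eps)$ reflections about it.
\end{enumerate}

\subsection{Group laws}

A \emph{variety} $\cV$ is the class of all groups that satisfy a given set of
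laws (see Ref.~\cite{neu67}). It is closed under subgroups, quotients and
Cartesian products. A group has \emph{class at most $c$} if it satisfies the law
$[x_1,\ldots,x_{c+1}]=1$, where $[x,y]=x^{-1}y^{-1}xy$ and longer commutators
are bracketed from the left. A variety is \emph{nilpotent} if all its members
have class at most $c$, for some $c$. We exclude the variety that contains only
the trivial group.

Let $\cC$ be a class of groups closed under subgroups. An \emph{obstruction} of
size $m$ for $\cC$ is a list of $m$ elements of a finite group that generate a
group outside $\cC$, while every proper sublist generates a group in $\cC$. We
let $r(\cC)$ be the supremum of the sizes of obstructions.

\subsection{The problems}

For a fixed class $\cC$ of groups we study the following problem. Constants in
asymptotic notation may depend on $\cC$.
\begin{quote}
\test{\cC}\\
\emph{Oracle:} $O_G$ and $O_G^{-1}$\\
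\emph{Input:} The encodings of the identity and of generators $g_1,\ldots,g_k$
of $G$\\
\emph{Output:} \texttt{Yes} if $G\in\cC$, and \texttt{No} otherwise
\end{quote}
When $\cC$ is the class of abelian groups, this is \gc. Our lower bounds start
from the parity of $m$ bits, which requires $m/2$ quantum
queries~\cite{bbcmw01}, and from the next problem.
\begin{quote}
$r$-\textsc{Sum}\\
\emph{Oracle:} A string $x\in\Z_N^k$, where $N=k^r$\\
\emph{Output:} \texttt{Yes} if the entries at some $r$ distinct positions sum
to $0$, and \texttt{No} otherwise
\end{quote}

\begin{theorem}[Belovs and \v{S}palek~\cite{bs13}]\label{thm-sum}
For fixed $r$, the quantum query complexity of $r$-\textsc{Sum} is
$\Omega(k^{r/(r+1)})$.
\end{theorem}

\section{An optimal algorithm for \gc}

We describe the walk for arbitrary unitaries $U_1,\ldots,U_k$ on a space $\cH$,
with $k\ge2$, and a unit vector $\ket\xi\in\cH$. For a black-box group, $\cH$ is
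spanned by the elements of $G$, the unitaries are $U_a\ket h=\ket{g_ah}$, and
$\ket\xi$ is the identity element.

Let $K$ be the power of two with $2k\le K<4k$, and put $U_a=I$ for $k<a\le K$.
We call the indices $a>K/2$ \emph{blank}. Let $l$ be a power of two with
$2\le l\le K$. For $u\in[K]^l$ we write $U_u=U_{u_1}\cdots U_{u_l}$.

The walk has three registers, holding a tuple $u\in[K]^l$, a position
$t\in[l]$, and a vector of $\cH$. Let $\ket\tau=l^{-1/2}\sum_t\ket t$, and let
$\Pi_A$ project the position register onto $\ket\tau$. Define
\[
Q\ket{u,t}\ket\eta=\ket{u,t}\,U_{u_t}\ket\eta,\qquad
\Pi_0\ket{u,t}\ket\eta=\frac1K\sum_{a\in[K]}\ket{u[t\to a],t}\ket\eta,\qquad
\Pi_B=Q\,\Pi_0\,Q^{-1}.
\]
The operator $W=(2\Pi_A-I)(2\Pi_B-I)$ acts as follows.
\begin{quote}
\textbf{One step of the walk}\\
-- Apply $U_{u_t}^{-1}$ to the last register.\\
-- Apply the Grover diffusion over $[K]$ to the entry $u_t$.\\
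-- Apply $U_{u_t}$ to the last register, for the new value of $u_t$.\\
-- Apply the Grover diffusion over $[l]$ to the position $t$.
\end{quote}
The two diffusions are those of the walk of Ambainis~\cite{amb07}, with tuples
in place of subsets as in Ref.~\cite{ck12}. The operators $U_{u_t}^{\pm1}$ are
applied on the left, whatever the position $t$. The initial state is
\[
\ket\psi=K^{-l/2}\sum_{u\in[K]^l}\ket u\ket\tau\,U_u\ket\xi .
\]

\begin{lemma}\label{lem-yes}
If the $U_a$ commute pairwise, then $W\ket\psi=\ket\psi$.
\end{lemma}
\begin{proof}
Clearly $\Pi_A$ fixes $\ket\psi$. By commutativity, $U_{u_t}^{-1}U_u$ does not
depend on $u_t$. So $\Pi_0$ fixes $Q^{-1}\ket\psi$, and $\Pi_B$ fixes $\ket\psi$.
\end{proof}

In the non-commutative case we build the vector required by
Lemma~\ref{lem-test} from a flow, as in the electric network approach of
Belovs~\cite{bel13}. Here the flow does not end at marked vertices. It returns
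to the tuple from which it started, with different data.

\begin{lemma}\label{lem-no}
Let $i,j\in[k]$ and $Z=U_j^{-1}U_i^{-1}U_jU_i$. Suppose that
$\mathrm{Re}\,\bra\xi U_u^{-1}(I-Z)U_u\ket\xi\ge\gamma>0$ for every $u\in[K]^l$.
Then there is a vector $\ket\omega$ with
\[
\Pi_B\ket\omega=0,\qquad\norm{\Pi_A\ket\omega}\le1,\qquad
\size{\bra\psi\Pi_A\ket\omega}\ge\frac\gamma4,\qquad
\norm\omega\le\frac{6K}{\sqrt l}.
\]
\end{lemma}
\begin{proof}
For any tuple $v$, position $p$, index $a$ and vector $\ket\eta$,
\begin{equation}\label{eq-kernel}
\ket{v,p}\,U_{v_p}\ket\eta-\ket{v[p\to a],p}\,U_a\ket\eta\ \in\ \ker\Pi_B .
\end{equation}
Indeed, $Q^{-1}$ maps this vector to $(\ket{v,p}-\ket{v[p\to a],p})\ket\eta$,
which $\Pi_0$ annihilates.

Call a triple $(u,s,t)$ \emph{admissible} if $s\le l/2<t$ and both $u_s$ and
$u_t$ are blank. For such a triple we insert $i$, insert $j$, remove $i$ and
remove $j$. That is, we define tuples $v^{(m)}$, positions $p_m$ and unit
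vectors $\ket{\eta_m}$ by
\[
\begin{array}{c|ccccc}
m&0&1&2&3&4\\\hline
v^{(m)}&u&u[s\to i]&u[s\to i][t\to j]&u[t\to j]&u\\
p_m&&s&t&s&t\\
\ket{\eta_m}&U_u\ket\xi&U_i\ket{\eta_0}&U_j\ket{\eta_1}&
U_i^{-1}\ket{\eta_2}&U_j^{-1}\ket{\eta_3}
\end{array}
\]
and we set
\[
\ket{\omega_{u,s,t}}=\sum_{m=1}^4
\Bigl(\ket{v^{(m-1)},p_m}\ket{\eta_{m-1}}-\ket{v^{(m)},p_m}\ket{\eta_m}\Bigr),
\qquad
\ket\omega=\frac4{l^{3/2}K^{l/2}}\sum_{(u,s,t)\text{ admissible}}
\ket{\omega_{u,s,t}} .
\]
Since $U_{u_s}=U_{u_t}=I$, each of the four differences has the
form~\eqref{eq-kernel}. Thus $\Pi_B\ket\omega=0$.

The projector $\Pi_A$ replaces every position $\ket p$ by $l^{-1/2}\ket\tau$, so
the sum over $m$ telescopes to
$\Pi_A\ket{\omega_{u,s,t}}=l^{-1/2}\ket u\ket\tau(I-Z)U_u\ket\xi$. Let $f(u)$ be
the fraction of the $l^2/4$ pairs $s\le l/2<t$ for which $(u,s,t)$ is
admissible. Then
\[
\Pi_A\ket\omega=K^{-l/2}\sum_uf(u)\,\ket u\ket\tau\,(I-Z)U_u\ket\xi .
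\]
We have $0\le f\le1$, and $\E[f(u)]=1/4$ for uniform $u$. It follows that
$\norm{\Pi_A\ket\omega}^2\le4\,\E[f^2]\le1$ and
$\mathrm{Re}\,\bra\psi\Pi_A\ket\omega\ge\gamma/4$.

It remains to bound $\norm\omega$. Each $\ket{\omega_{u,s,t}}$ has eight terms.
Fix one of the eight, and let $\ket\chi$ be its sum over all admissible triples.
Assume that the position register of this term holds $t$; the case of $s$ is
symmetric. The component of $\ket\chi$ along $\ket{v,t}$, for $t>l/2$, is a sum
of unit vectors of $\cH$, one for each triple that leads to $(v,t)$. Such a
triple is determined by $s$ and by the blank entries of $u$ that are overwritten
in this term. So there are at most $a(v)\,b(v,t)$ of them, where
\[
a(v)=\begin{cases}\frac K2\,\size{\{s\le l/2:v_s=i\}}&
\text{if $u_s$ is overwritten,}\\ l/2&\text{if not,}\end{cases}
\qquad
b(v,t)=\begin{cases}\frac K2\,\mathbf 1[v_t=j]&\text{if $u_t$ is overwritten,}\\
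1&\text{if not.}\end{cases}
\]
For uniform $v$ these two quantities are independent, as they depend on
different halves of $v$. The count in $a(v)$ is binomial with mean
$\lambda=l/(2K)\le1$, so its second moment is at most $\lambda+\lambda^2\le l/K$.
Using $l\le K$ and $K\ge4$, we get $\E[a^2]\le Kl/4$ and $\E[b^2]\le K/4$ in all
cases. Therefore
\[
\norm\chi^2\le K^l\cdot\frac l2\cdot\frac{Kl}4\cdot\frac K4=\frac{K^{l+2}l^2}{32},
\qquad\text{and}\qquad
\norm\omega\le8\cdot\frac4{l^{3/2}}\cdot\frac{Kl}{\sqrt{32}}\le\frac{6K}{\sqrt l}.
\qedhere
\]
\end{proof}

\begin{theorem}\label{thm-comm}
\gc\ has a quantum algorithm with $O(k^{2/3})$ queries and time complexity
$O(k^{2/3}\log k)$. The algorithm always accepts an abelian group. It uses two
$n$-qubit registers and $O(k^{2/3}\log k)$ further qubits.
\end{theorem}
\begin{proof}
We run the stationarity test of length $M=\lceil48K/\sqrt l\,\rceil$. By
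Lemma~\ref{lem-yes}, it never rejects an abelian group. If $g_ig_j\ne g_jg_i$,
then $Z$ is multiplication by an element other than the identity, so
$\bra hZ\ket h=0$ for all $h\in G$. Lemma~\ref{lem-no} applies with $\gamma=1$,
and by Lemma~\ref{lem-test} the test rejects with probability at least $1/256$.
We repeat it a constant number of times.

To apply $Q^{\pm1}$, we copy $g_{u_t}$ from the input into a second $n$-qubit
register, call $O_G^{\pm1}$, and erase the copy. Thus preparing $\ket\psi$ takes
$l$ queries, and a step takes two. To control a step on a qubit, it suffices to
control the two diffusions. One test makes at most $l+2M=O(l+k/\sqrt l)$ queries,
which is $O(k^{2/3})$ for $l=\Theta(k^{2/3})$.

The tuple occupies $l\log_2K$ qubits, and its uniform superposition is prepared
with as many Hadamard gates. A step consists of a constant number of accesses
and queries, and two diffusions of $O(\log k)$ gates each. This gives the bounds
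on time and space.
\end{proof}

The query bound matches the lower bound of Ref.~\cite{mn07}. If no generator is
redundant, then $\size G\ge2^k$, so $n\ge k$ and the whole workspace is
$(2+o(1))n$ qubits.

Commutativity of a single pair of black-box unitaries can be tested on a
maximally entangled state (see Ref.~\cite{mw16}). With the same state, our walk
handles $k$ of them.

\begin{corollary}\label{cor-unitary}
Fix $0<\eps\le2$. Let $U_1,\ldots,U_k$ be unitaries of dimension $D$, accessed
through $\sum_{a=0}^k\ket a\bra a\otimes U_a$ and its inverse, where $U_0=I$.
Suppose that either they commute pairwise, or
$\norm{U_iU_j-U_jU_i}_F\ge\eps\sqrt D$ for some $i,j$, in the Frobenius norm.
Deciding which is the case has query complexity $\Theta(k^{2/3})$, in the worst
case over $D$.
\end{corollary}
\begin{proof}
Let the $U_a$ act on one half of a maximally entangled state $\ket\xi$. In the
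second case, for every $u$,
\[
\mathrm{Re}\,\bra\xi U_u^{-1}(I-Z)U_u\ket\xi=1-\frac{\mathrm{Re}\,\mathrm{Tr}\,Z}D
=\frac{\norm{U_iU_j-U_jU_i}_F^2}{2D}\ge\frac{\eps^2}2 .
\]
The upper bound follows as before, with $\gamma=\eps^2/2$.

For the lower bound we use Pauli operators, much as in Ref.~\cite{mn07}. Given an
instance $x$ of $2$-\textsc{Sum}, take one qubit for every triple $(i,j,\sigma)$
with $i<j$ and $\sigma\in\Z_N$. On this qubit, $U_i$ is a bit flip if
$x_i=\sigma$, and $U_j$ is a phase flip if $x_j=-\sigma$. All other actions are
trivial. Then $U_i$ and $U_j$ anticommute if $x_i+x_j=0$ and commute otherwise.
A call to the unitaries costs two queries to $x$, so Theorem~\ref{thm-sum}
applies.
\end{proof}

\section{A quantum algorithm for nilpotent laws}

In this section $\cV$ is a variety whose members have class at most $c$, and
$d=c+1$. The input group is arbitrary, and in particular need not be nilpotent.
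We first show that $d$ random subproducts detect any violation of the laws of
$\cV$, which extends the test of Pak~\cite{pak12}. We then apply this to a
sample of the generators.

Let $F$ be the free group on $x_1,\ldots,x_m$. Let $\pi_i$ be the endomorphism
that sends $x_i$ to $1$ and fixes the other letters, and put
$\partial_iw=(\pi_iw)^{-1}w$. We say that $w$ \emph{vanishes at $i$} if
$\pi_iw=1$. For $j\neq i$, the map $\pi_j$ commutes with $\pi_i$ and
$\partial_i$. So $\partial_iw$ vanishes at $i$, and also wherever $w$ does. This
way of decomposing words is due to Higman (see Ref.~\cite[Section~33]{neu67}),
as is the following fact.
\begin{quote}
$(*)$ A word that vanishes at $c+1$ distinct indices is a law in every group of
class at most $c$.
\end{quote}
Indeed, substitute $1+X_i$ for $x_i$, with non-commuting variables $X_i$. Every
non-constant monomial in the resulting series contains the $c+1$ variables in
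question. By the theorem of Magnus~\cite[Chapter~5]{mks66}, the word lies in the
$(c+1)$-th term of the lower central series of $F$.

\begin{lemma}\label{lem-sz}
Let $y_1,\ldots,y_m$ lie in a group of class at most $c$, and let $w\in F$. For
$e\in\{0,1\}^m$ write $w(e)=w(y_1^{e_1},\ldots,y_m^{e_m})$. If $w(e)\ne1$ for
some $e$, then $\Pr_e[w(e)\ne1]\ge2^{-c}$.
\end{lemma}
\begin{proof}
Suppose that $w(e)\neq1$ for some $e$, and that $w$ vanishes at every index in a
set $J$. Then $\size J\le c$ by $(*)$, and $w(e)=1$ outside the subcube
$C_J=\{e:e_i=1\text{ for all }i\in J\}$. We show by downward induction on
$\size J$ that $w(e)\ne1$ on at least a $2^{\size J-c}$ fraction of $C_J$. The
lemma is the case $J=\emptyset$.

If $w(e)$ is constant on $C_J$, the fraction is $1$. Otherwise it changes along
some edge of $C_J$, in a direction $i\notin J$. Since
$(\partial_iw)(e)=w(e[i\to0])^{-1}w(e)$, the word $\partial_iw$ takes a
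non-trivial value. It vanishes on $J\cup\{i\}$, so this case occurs only if
$\size J<c$. By induction, $w(e)$ changes along at least a $2^{\size J+1-c}$
fraction of the edges of $C_J$ in direction $i$. Each such edge has an endpoint
with $w(e)\ne1$.
\end{proof}

A \emph{random subproduct} of $y_1,\ldots,y_m$ is $y_1^{e_1}\cdots y_m^{e_m}$ for
uniform $e\in\{0,1\}^m$. It avoids any given proper subgroup of
$\gen{y_1,\ldots,y_m}$ with probability at least $1/2$~\cite{bcfls95}. To see
this, take the first $y_i$ outside the subgroup and fix all bits but $e_i$. The
two remaining products cannot both lie in the subgroup.

\begin{lemma}\label{lem-sub}
Suppose that $H=\gen{y_1,\ldots,y_m}$ is not in $\cV$. Then some $d$ or fewer of
the $y_i$ generate a group outside $\cV$. Moreover, $d$ independent random
subproducts $h_1,\ldots,h_d$ generate a group outside $\cV$ with probability at
least $2^{-d}$.
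\end{lemma}
\begin{proof}
First suppose that $H$ does not have class at most $c$. Let
$1=Z_0\le Z_1\le\cdots$ be its upper central series, so that $Z_c\ne H$. If
$s\ge1$ and $g\notin Z_s$, then $\{h:[g,h]\in Z_{s-1}\}$ is a proper subgroup,
being the preimage of the centralizer of a non-central element of $H/Z_{s-1}$.
Hence each of the events
\[
h_1\notin Z_c,\quad[h_1,h_2]\notin Z_{c-1},\quad\ldots,\quad
[h_1,\ldots,h_d]\notin Z_0
\]
has probability at least $1/2$ given the preceding ones. This proves the second
claim. Since a proper subgroup misses some $y_i$, the same chain of conditions
can be met by generators, which proves the first.

Now suppose that $H$ has class at most $c$. Some law of $\cV$ fails in $H$.
Writing its arguments as words in the generators, we get a law $w\in F$ of $\cV$
with $w(y_1,\ldots,y_m)\ne1$. Both factors of $w=(\pi_iw)(\partial_iw)$ are laws
of $\cV$, and at least one of them is non-trivial at $(y_1,\ldots,y_m)$. Replace
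$w$ by that factor, for $i=1,\ldots,m$ in turn. For each $i$, the final word $w$
either omits $x_i$ or vanishes at $i$. By $(*)$ it involves at most $c$ letters,
which proves the first claim.

Substitute distinct $h_a$ for these letters. The result is a word in the $dm$
elements $y_i^{e_{a,i}}$, where $e_{a,i}$ are the random bits of the
subproducts. It is non-trivial when each $h_a$ equals the corresponding
generator. By Lemma~\ref{lem-sz}, it is non-trivial with probability at least
$2^{-c}$.
\end{proof}

\begin{corollary}\label{cor-r}
We have $2\le r(\cV)\le c+1$. For the variety of all groups of class at most
$c$, we have $r(\cV)=c+1$.
\end{corollary}
\begin{proof}
The upper bound is the first claim of Lemma~\ref{lem-sub}. The variety contains
$\Z_p$ for some prime $p$. A large alternating group is not nilpotent and is
generated by elements of order $p$. These contain an obstruction, whose size is
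at least $2$.

For the last claim, take the matrices $I+E_{a,a+1}$ of dimension $c+2$ over
$\F_2$, for $a\in[c+1]$, where $E_{a,b}$ is a matrix unit. Their iterated
commutator is $I+E_{1,c+2}$. If one of them is omitted, the rest generate block
diagonal unitriangular matrices with blocks of dimension at most $c+1$. Such a
group has class at most $c$.
\end{proof}

We now set up the search space. Let $r=r(\cV)$, and let $l$ be a power of two
with $r\le l\le k$. Let $\Sigma=[k]\times\{0,1\}^d$. A tuple $u\in\Sigma^l$ with
entries $u_t=(i_t,e_t)$ defines $d$ subproducts of one sample of generators:
\[
h_a(u)=g_{i_1}^{e_{1,a}}\cdots g_{i_l}^{e_{l,a}},\qquad a\in[d].
\]
We call $u$ \emph{marked} if $\gen{h_1(u),\ldots,h_d(u),g_j}\notin\cV$ for some
$j\in[k]$. Allowing this extra generator saves a factor $l/k$ in the next lemma.

\begin{lemma}\label{lem-marked}
If $G\in\cV$, no tuple is marked. Otherwise, an $\Omega((l/k)^{r-1})$ fraction
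of the tuples are marked.
\end{lemma}
\begin{proof}
The first claim is clear. If $G\notin\cV$, its generators contain an
obstruction. So there are distinct indices $j_1,\ldots,j_{r-1},j$ whose
generators span a group outside $\cV$. Choose $r-1$ disjoint blocks of
$b=\lfloor l/(r-1)\rfloor$ positions. The $a$-th block contains $j_a$ with
probability $1-(1-1/k)^b\ge b/(2k)$, independently for each $a$. Thus, with
probability $\Omega((l/k)^{r-1})$, the list $g_{i_1},\ldots,g_{i_l},g_j$
generates a group outside $\cV$.

Fix such indices $i_1,\ldots,i_l$. Then $d$ independent random subproducts of
this list have the form $h_a(u)g_j^{e'_a}$, with $d$ further random bits $e'_a$.
They lie in $\gen{h_1(u),\ldots,h_d(u),g_j}$. By Lemma~\ref{lem-sub}, $u$ is
marked with conditional probability at least $2^{-d}$.
\end{proof}

Following Ref.~\cite{mn07}, we keep each $h_a(u)$ at the root of a complete
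binary tree, whose leaves are its $l$ factors and whose other nodes are the
products of their children. Let $D(u)$ denote these $d$ trees. A node is computed
or erased with two queries: multiply the children, add the result bitwise to the
node, and undo the multiplication. Let $\mathcal D$ be the span of the states
$\ket{u,D(u)}$, and let $\ket\pi$ be their uniform superposition. It can be
prepared with $O(l)$ queries.

The next lemma is a special case of the approximate reflection of
Ref.~\cite{mnrs11}. For a product space it has a short direct proof.

\begin{lemma}\label{lem-reflect}
On $\mathcal D$ together with any work register, the reflection about
$\ket\pi\ket0$ can be implemented to within $2/k$ in norm with
$O(\sqrt l\log^2k)$ queries.
\end{lemma}
\begin{proof}
Identify $\mathcal D$ with $(\mathbb C^\Sigma)^{\otimes l}$. Given a position
$t$, possibly in superposition, erase the nodes on the paths from the roots down
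to the $t$-th leaves. The remaining nodes do not depend on $u_t$. We may then
apply any unitary to $u_t$ and some ancillas, and recompute the paths. So any
operation on the $t$-th tensor factor costs $O(\log l)$ queries.

Take an orthonormal basis $\ket{\sigma_0},\ket{\sigma_1},\ldots$ of
$\mathbb C^\Sigma$ in which $\ket{\sigma_0}$ is uniform, so that
$\ket\pi=\ket{\sigma_0}^{\otimes l}$. Consider the operation that flips an answer
qubit when the $t$-th factor is orthogonal to $\ket{\sigma_0}$. It leaves
$\ket{\sigma_{b_1}}\cdots\ket{\sigma_{b_l}}$ unchanged, and acts on the position
and the answer as a query to the string $z$ with $z_t=\mathbf 1[b_t\ne0]$. Run
the search circuit on $z$ with $\delta=k^{-2}$. Change the sign if its flag is
set or the work register is non-zero, and undo the search.

On each basis vector the error is at most $2\sqrt\delta$. The errors for
different basis vectors are orthogonal, since the basis vector itself is
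preserved. So the bound holds for all states.
\end{proof}

\begin{theorem}\label{thm-nil}
Let $\cV$ be a nilpotent variety and $r=r(\cV)$. Then \test{\cV} has a quantum
algorithm with $O(k^{r/(r+1)})$ queries.
\end{theorem}
\begin{proof}
The free group of $\cV$ of rank $d+1$ is finitely generated and nilpotent, so it
has a finite presentation on its free generators. Any $d+1$ elements generate a
group in $\cV$ exactly when they satisfy the relations of this presentation.
Given $D(u)$ and $j$, we can therefore decide whether
$\gen{h_1(u),\ldots,h_d(u),g_j}\in\cV$ with $O(1)$ queries.

Let $S$ be the circuit that searches for a violating $j$, with $\delta=1/2$. It
makes $O(\sqrt k)$ queries and leaves $\ket{u,D(u)}$ unchanged. By
Lemma~\ref{lem-marked}, the flag of $\ket\Psi=S\ket\pi\ket0$ is set with
probability $0$ if $G\in\cV$, and with probability at least
$\eps=\Omega((l/k)^{r-1})$ otherwise.

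We apply amplitude amplification to $\ket\Psi$. To reflect about it, we apply
$S^{-1}$, the reflection of Lemma~\ref{lem-reflect}, and $S$. The number of
queries is
\[
O\left(l+\Bigl(\frac kl\Bigr)^{(r-1)/2}\bigl(\sqrt k+\sqrt l\log^2k\bigr)\right).
\]
Take $l=\Theta(k^{r/(r+1)})$. Then $\sqrt l\log^2k=o(\sqrt k)$, and the total is
$O(k^{r/(r+1)})$. There are $O(\sqrt k)$ approximate reflections, so their errors
add up to $o(1)$.
\end{proof}

This algorithm compares group elements only when it evaluates the relations. It
therefore works for non-unique encodings too, given an oracle for identity
tests. In particular, the bound $O(k^{2/3})$ for \gc\ holds in that model as
well.

\section{Reductions from $r$-\textsc{Sum} and \textsc{Parity}}

We call a class $\cC$ of finite groups \emph{closed} if it contains a
non-trivial group and is closed under isomorphisms, subgroups, quotients and
finite direct products. The finite members of a variety form a closed class. We
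show that an obstruction of size $m$ lets us embed any search for a pattern on
$m$ positions. The device of encoding each generator by its index comes from
Ref.~\cite{mn07}.

\begin{proposition}\label{prop-red}
Let $\cC$ be a closed class with an obstruction of size $m\le k$. Let $\cP$ be a
set of partial assignments over a finite alphabet, each fixing exactly $m$ of $k$
positions. If \test{\cC} with $k$ generators has a $T$-query algorithm, then $8T$
queries to a string $x$ suffice to decide whether $x$ extends a member of $\cP$.
\end{proposition}
\begin{proof}
Let $y_1,\ldots,y_m$ be the obstruction and $H$ the group it generates. Let $p$
be a prime with $\Z_p\in\cC$, and put $\Gamma=\Z_p^k\times H^{\cP}$. We define
$g_i\in\Gamma$ in terms of $i$ and $x_i$ alone. Its first component is the $i$-th
basis vector of $\Z_p^k$. Its component at $\alpha\in\cP$ is $y_a$ if $i$ is the
$a$-th position fixed by $\alpha$ and $x_i=\alpha(i)$, and is $1$ otherwise. Let
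$G=\gen{g_1,\ldots,g_k}$.

If $x$ extends $\alpha$, the projection of $G$ to the factor $\alpha$ is $H$, so
$G\notin\cC$. If $x$ extends no member of $\cP$, each such projection is
generated by a proper sublist of the obstruction. Then $G$ is a subgroup of a
product of groups in $\cC$, so $G\in\cC$.

Next we choose the encoding. Independently of $x$, fix distinct strings as
\emph{codes} for the elements of $\Gamma$, and $k$ further strings as
\emph{names} $1,\ldots,k$. Let $O_\Gamma$ multiply pairs of codes and fix all
other pairs of strings. Let $\rho$ be the involution that exchanges the name $i$
with the code of $g_i$, for every $i$. We encode an element of $G$ by the image
of its code under $\rho$. This encoding is unique. The input then consists of the
code of the identity and the $k$ names, and does not depend on $x$. A valid
oracle is
\[
O_G^{\pm1}=(\rho\otimes\rho)\,O_\Gamma^{\pm1}\,(\rho\otimes\rho).
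\]

It remains to implement $\rho$ with two queries. Say that a string has label $i$
if it is the name $i$, or the code of an element whose first component is the
$i$-th basis vector. The map $\rho$ preserves labels and fixes the strings that
have none. So we compute the label $i$, query $x_i$, perform the exchange, erase
$x_i$ with a second query, and erase the label.
\end{proof}

\begin{theorem}\label{thm-nil-lb}
Let $\cV$ be a nilpotent variety and $r=r(\cV)$. The quantum query complexity of
\test{\cV} is $\Theta(k^{r/(r+1)})$. In particular, testing for class at most $c$
has complexity $\Theta(k^{(c+1)/(c+2)})$.
\end{theorem}
\begin{proof}
Apply Proposition~\ref{prop-red} with $m=r$, where $\cP$ consists of the
assignments to $r$ positions whose values sum to $0$. Theorem~\ref{thm-sum} gives
the lower bound. The rest follows from Theorem~\ref{thm-nil} and
Corollary~\ref{cor-r}.
\end{proof}

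For a linear lower bound we need obstructions of size proportional to $k$. We
find them in wreath products $A\wr B=A^B\rtimes B$, where $B$ acts by translation
on the functions from $B$ to $A$.

\begin{lemma}\label{lem-wreath}
Let $\cC$ be a closed class that omits some finite group. Suppose that for some
primes $p,q$, possibly equal, it contains $\Z_p\wr\Z_q^N$ for all $N$. Then there
is a constant $s$ such that, for every $t\ge1$, the class $\cC$ has an
obstruction of size between $t+1$ and $s(t+1)$.
\end{lemma}
\begin{proof}
Every finite group embeds in all large alternating groups. So there is a simple
alternating group $A\notin\cC$ of order divisible by $p$. It is generated by
elements $a_1,\ldots,a_s$ of order $p$.

Let $B=\Z_q^{st}$. Split the coordinates into $s$ blocks of size $t$, and let
$z_b\in B$ be the indicator vector of the $b$-th block. Let $f_b\in A^B$ have
value $a_b$ at $z_b$, and $1$ elsewhere. Consider the list in $A\wr B$ made of
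$f_1,\ldots,f_s$ and the $st$ basis vectors of $B$. Translating every $f_b$ to
the origin shows that the group it generates contains a copy of $A$. So this
group is outside $\cC$, and the list contains an obstruction.

Any $t$ members of the list lie in $\gen{f_1,\ldots,f_s,B_0}$, where $B_0$ is
spanned by at most $t$ basis vectors. For $b\neq b'$, the vector $z_b-z_{b'}$ has
$2t$ non-zero coordinates, so the cosets $z_b+B_0$ are disjoint. The translates
of the $f_b$ by $B_0$ thus have distinct one-point supports. Hence
$\gen{f_1,\ldots,f_s,B_0}\cong\Z_p^s\wr B_0$. This group embeds in
$(\Z_p\wr B_0)^s$ and belongs to $\cC$. The obstruction therefore has more than
$t$ members.
\end{proof}

The last lemma belongs to the classical theory of solvable varieties (compare
Kov\'acs and Newman~\cite{kn71} and Groves~\cite{gro71}), and we do not claim it
as new. We include a proof of the form we need.

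\begin{lemma}\label{lem-solv}
If a variety $\cV$ contains a solvable group that is not nilpotent, then for some
primes $p,q$, possibly equal, it contains $\Z_p\wr\Z_q^N$ for all $N$.
\end{lemma}
\begin{proof}
Take such a group $G$ of least derived length, so that $G'$ is nilpotent. By a
theorem of Hall~\cite{hal58}, if $L$ is a nilpotent normal subgroup of $G$ and
$G/L'$ is nilpotent, then $G$ is nilpotent. So $G/G''$ is not nilpotent, and we
may assume that $A=G'$ is abelian.

Let $X$ be the abelian group of automorphisms of $A$ induced by conjugation, and
let $R$ be the ring of endomorphisms it generates. The subgroup
$\{(ag,g):a\in A,\ g\in G\}$ of $G\times G$ maps onto $A\rtimes X$, and the
module $R$ embeds in a Cartesian power of $A$. Hence $R\rtimes X\in\cV$. Let
$R_N$ be the ring of functions $X^N\to R$ generated by the coordinate functions
$x_1,\ldots,x_N$ and their inverses. The group $R_N\rtimes\gen{x_1,\ldots,x_N}$
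embeds in a Cartesian power of $R\rtimes X$. Consequently,
\begin{equation}\label{eq-quot}
S\rtimes\gen{\bar x_1,\ldots,\bar x_N}\in\cV
\quad\text{for every quotient ring $S$ of $R_N$,}
\end{equation}
where $\bar x_i$ is the image of $x_i$. We use the Nullstellensatz for finitely
generated commutative rings: their quotients by maximal ideals are finite, and an
element lying in all maximal ideals is nilpotent.

Suppose first that a maximal ideal of $R_1$ omits $x_1-1$. The quotient is a
finite field $\F$, say of characteristic $p$, and some power $\zeta$ of
$\bar x_1$ has prime order $q\ne p$. By~\eqref{eq-quot},
$\F\rtimes\gen\zeta\in\cV$. Each character $\Z_q^N\to\gen\zeta$ extends to a
homomorphism from $\Z_p\wr\Z_q^N=\F_p[\Z_q^N]\rtimes\Z_q^N$ to
$\F\rtimes\gen\zeta$. By Fourier inversion, these homomorphisms are jointly
injective. This proves the lemma in the first case.

Otherwise there is an $e\geq1$ such that $(x-1)^e=0$ for all $x\in X$. Assume,
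for a contradiction, that for every prime $p$ some $\Z_p\wr\Z_p^N$ is outside
$\cV$. Let $\mathcal I$ be the ideal of integers $b$ for which there is a $D$
such that $b\,z_1\cdots z_D=0$ for all $z_1,\ldots,z_D\in X-1$. We show that
$\mathcal I$ contains an integer prime to any given $p$. Then $1\in\mathcal I$,
so for some $D$ we have $[a,g_1,\ldots,g_D]=1$ for all $a\in G'$ and $g_i\in G$.
This makes $G$ nilpotent, which is the desired contradiction.

Fix $p$, and $N$ with $\Z_p\wr\Z_p^N\notin\cV$. By~\eqref{eq-quot}, some integer
polynomial $P$ vanishes on $X^N$ but is non-zero in
\[
\F_p[\Z_p^N]=\F_p[x_1,\ldots,x_N]/\bigl((x_1-1)^p,\ldots,(x_N-1)^p\bigr).
\]
Write $P=\sum_\alpha c_\alpha\prod_i(x_i-1)^{\alpha_i}$. There is an $\alpha$
with $p\nmid c_\alpha$ and all $\alpha_i<p$. Choose one that is minimal
coordinatewise, and let $D=\sum_i\alpha_i$. Replace each $x_i$ by a product of
$\alpha_i$ factors of the form $1+z$, using $D$ distinct variables in all. The
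new polynomial vanishes on $(X-1)^D$. Since $0\in X-1$, inclusion--exclusion
shows that the sum of its terms involving all $D$ variables also vanishes there.

Write this sum as $z_1\cdots z_D\,(b+Y)$, where $b\in\Z$ and the polynomial $Y$
has no constant term. Only exponents that are coordinatewise at most $\alpha$
contribute to $b$. By minimality,
$b\equiv c_\alpha\prod_i\alpha_i!\not\equiv0\pmod p$. For $s=De+1$, the power
$Y^s$ vanishes on $(X-1)^D$, and $b^s-(-Y)^s$ is a multiple of $b+Y$. Hence
$b^s\in\mathcal I$.
\end{proof}

\begin{theorem}\label{thm-linear}
The quantum query complexity of \test{\cC} is $\Omega(k)$ in each of the
following cases.
\begin{enumerate}
\item $\cC$ is a variety that has a non-trivial law and contains a solvable group
that is not nilpotent.
\item $\cC$ is the class of nilpotent, of supersolvable, or of solvable groups.
\end{enumerate}
\end{theorem}
\begin{proof}
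The finite members of $\cC$ satisfy the hypothesis of Lemma~\ref{lem-wreath}. In
the first case this follows from Lemma~\ref{lem-solv}, and from the fact that a
non-trivial law fails in some finite group, as free groups are residually finite.
In the second case we take $p=q=2$, since finite $2$-groups are nilpotent.

With $t=\lfloor k/s\rfloor-1$ we obtain an obstruction of size $m$, where
$\lfloor k/s\rfloor\le m\le k$. Let $\cP$ consist of the binary assignments of
odd weight to the first $m$ positions. Proposition~\ref{prop-red} turns a
$T$-query algorithm for \test{\cC} into an $8T$-query algorithm for the parity of
$m$ bits. Thus $T\ge m/16$.
\end{proof}

The first case includes the metabelian law, and the law $x^e=1$ for every
composite $e$. The hard instances in Theorem~\ref{thm-nil-lb} have encoding
length polynomial in $k$, while those in Theorem~\ref{thm-linear} have
exponential encoding length. If we instead take a large constant $t$ and reduce
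from $m$-\textsc{Sum}, we obtain, for every fixed $\delta>0$, a lower bound of
$\Omega(k^{1-\delta})$ for the same classes with polynomial encoding length.

\end{document}
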